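\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\USp}{USp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\FF}{{\mathbf{F}}}
\newcommand{\GG}{{\mathbf{G}}}
\newcommand{\PP}{{\mathbf{P}}}
\newcommand{\ZZ}{{\mathbf{Z}}}
\newcommand{\Fq}{\FF_q}
\newcommand{\calF}{{\mathcal{F}}}
\newcommand{\calK}{{\mathcal{K}}}
\newcommand{\calL}{{\mathcal{L}}}
\newcommand{\bn}{{\mathbf{n}}}
\providecommand{\abs}[1]{\lvert#1\rvert}
\providecommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\title[Curves with unexpectedly many points]
{Curves with unexpectedly many points \\ over fields of nonsquare order}
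\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Counting heuristics suggest that when $g$ is large and $q$ is a much larger
nonsquare, no genus-$g$ curve over $\Fq$ should come much closer to the Weil
bound than $q^{1/2-3/g}$. We show that if $r$ is a prime power and
$g=(r-1)^2$, then over every extension $\Fq$ of $\FF_r$ some genus-$g$ curve
comes within $25\,g\,q^{1/2-1/(3\sqrt g+2)}$ of that bound.

We also show that for $g=4$ and $g=10$ the Weil--Serre bound is attained over
$\FF_p$ for $\gg x^{3/4}/\log x$ primes $p\le x$. For these two genera, this
answers a question of Bergstr\"om, Howe, Lorenzo Garc\'ia, and Ritzenthaler.
\end{abstract}

\maketitle

\section{Introduction}
\label{S:intro}

Given a prime power $q$ and an integer $g\ge0$, write $N_q(g)$ for the largest
value of $\#C(\Fq)$ as $C$ ranges over the smooth, projective, absolutely
irreducible genus-$g$ curves over~$\Fq$. The Weil--Serre bound~\cite{Serre1983}
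states that
\[
\#C(\Fq)\le q+1+g\lfloor 2\sqrt q\rfloor,
\]
and the amount by which a curve misses this bound is its \emph{defect}.
Serre~\cite[\S4.3]{SerreBook} asked whether, for fixed $g$, the smallest defect
stays bounded as $q$ varies. In genus~$4$, Howe~\cite{Howe2016} gave an
algorithm that is expected, on heuristic grounds, to produce a curve of defect
at most $4$ over every large prime field.

In arbitrary genus, Bergstr\"om, Howe, Lorenzo Garc\'ia, and
Ritzenthaler~\cite[Corollary~2.3]{BHLR} used Katz--Sarnak equidistribution to
show that the smallest defect is $o(\sqrt q)$. A volume computation indicates
how far equidistribution in the moduli space could possibly take us. The
elements of $\USp_{2g}$ whose trace is within $\delta$ of $-2g$ form a set of
measure about $\delta^{g(2g+1)/2}$, and there are about $q^{3g-3}$ curves. If
their Frobenius classes behaved like random samples, the smallest defect would
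be about
\begin{equation}
\label{EQ:naive}
q^{1/2-\kappa},\quad\text{where}\quad
\kappa=\frac{6g-6}{g(2g+1)}<\frac3g.
\end{equation}
When $q$ is a square, supersingular curves can do far better than this. Our
first result shows that one can also do better when $q$ is not a square.

\begin{theorem}
\label{T:large}
Let $r$ be a prime power and let $g=(r-1)^2$. For every power $q$ of $r$ we have
\[
N_q(g)\ \ge\ q+1+2g\sqrt q-25\,g\,q^{1/2-1/(3\sqrt g+2)}.
\]
\end{theorem}

The saving in the exponent has order $1/\sqrt g$ rather than $1/g$, and it
exceeds the $\kappa$ of~\eqref{EQ:naive} as soon as $r\ge11$. Since the constant
is absolute, the theorem also gives $N_q(g)=q+1+(2-o(1))g\sqrt q$ along every
sequence of such pairs $(q,g)$ with $g=o((\log q)^2)$.

Our second result concerns prime fields. Bergstr\"om, Howe, Lorenzo Garc\'ia,
and Ritzenthaler~\cite[Remark~2.5]{BHLR} record as open the question of whether,
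for a fixed genus, there are defect-$0$ curves over $\FF_p$ for infinitely many
primes~$p$. They give a heuristic that makes this look unlikely when $g>6$.

\begin{theorem}
\label{T:prime}
There is a constant $c>0$ such that for all large $x$, at least
$c\,x^{3/4}/\log x$ primes $p\le x$ satisfy both
\[
N_p(4)=p+1+4\lfloor2\sqrt p\rfloor
\quad\text{and}\quad
N_p(10)=p+1+10\lfloor2\sqrt p\rfloor.
\]
\end{theorem}

These theorems fall short of the problems that motivate them. We do not answer
Serre's question in any new genus, and we do not prove Howe's expectation; the
primes in Theorem~\ref{T:prime} have density zero.

Both proofs combine known ingredients. The curves behind Theorem~\ref{T:large}
are the Artin--Schreier--Mumford curves (see~\cite{CKK}). The link between
curves of this kind and Kloosterman sums appears in work of van der Geer and van
der Vlugt~\cite{GeerVlugt}, the independence of the sums rests on work of
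Katz~\cite{KatzGKM,KatzESDE} (compare~\cite{FKM}), and our way of detecting
large values is a form of the resonance method~\cite{Sound}. The closest
predecessor of Theorem~\ref{T:prime} that we know of is due to
Kawakita~\cite{Kawakita}, who found a genus-$4$ Fermat quotient that attains the
Weil--Serre bound at primes of a special shape. We obtain infinitely many
suitable primes in the way that James and Pollack~\cite{JamesPollack} obtain
extremal primes for elliptic curves with complex multiplication.

In Section~\ref{S:family} we count the points on the curves used for
Theorem~\ref{T:large}. The count involves only $\sqrt g$ distinct Kloosterman
sums, and this repetition is the source of the improved exponent. In
Section~\ref{S:Kloosterman} we show that these sums are independent, with an
error term that is uniform in~$r$, and in Section~\ref{S:large} we make them
large simultaneously. Section~\ref{S:prime}, which does not depend on the
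others, contains the proof of Theorem~\ref{T:prime}.

\section{A family of curves of genus $(r-1)^2$}
\label{S:family}

Let $r$ be a power of a prime $p$, and let $q$ be a power of~$r$. For every
$a\in\Fq^*$, let $X_a$ be the closure in $\PP^1\times\PP^1$ of the affine curve
\[
(x^r-x)(y^r-y)=a.
\]

\begin{notation}
We set $\psi(u)=\exp(2\pi i\Tr_{\Fq/\FF_p}(u)/p)$, and for $a\in\Fq^*$ we write
\[
K(a)=\sum_{u\in\Fq^*}\psi(u+a/u)
\quad\text{and}\quad
k(a)=K(a)/\sqrt q .
\]
By Weil's bound, $k(a)$ lies in the real interval $[-2,2]$.
\end{notation}

\begin{proposition}
\label{P:count}
The curve $X_a$ is smooth and absolutely irreducible of genus $(r-1)^2$, and
\[
\#X_a(\Fq)=q+1+(r-1)\sum_{c\in\FF_r^*}K(ca).
\]
\end{proposition}

\begin{proof}
On the affine curve, the partial derivative of the defining polynomial with
respect to $x$ is $-(y^r-y)$, which is nonzero. In the coordinate $w=1/x$ the
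equation reads $(1-w^{r-1})(y^r-y)=aw^r$, so the points with $w=0$ and $y$
finite are the $r$ points with $y\in\FF_r$. At each of them the partial
derivative with respect to $y$ is~$-1$. The same holds with $x$ and $y$
interchanged, and $(\infty,\infty)$ does not lie on~$X_a$. Thus $X_a$ is a
smooth curve of bidegree $(r,r)$. It is therefore absolutely irreducible of
genus $(r-1)^2$, and it has $2r$ rational points at infinity.

For $u\in\Fq$, the equation $x^r-x=u$ has $\sum_{b\in\FF_r}\psi(bu)$ solutions
in~$\Fq$. The number of affine points is therefore
\[
\sum_{b,b'\in\FF_r}\ \sum_{u\in\Fq^*}\psi(bu+b'a/u).
\]
The inner sum is $q-1$ if $b=b'=0$, it is $-1$ if exactly one of $b$ and $b'$
is zero, and otherwise it is $K(bb'a)$. Every $c\in\FF_r^*$ can be written as
$bb'$ in $r-1$ ways. Adding the points at infinity gives the formula.
\end{proof}

\section{Interlude on Kloosterman sums}
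\label{S:Kloosterman}

We require two results of Katz.

\begin{enumerate}
\item (See~\cite[Theorems~4.1.1 and~11.1]{KatzGKM}.) For $\ell\ne p$ there is a
lisse $\ell$-adic sheaf $\calK$ of rank $2$ on $\GG_m$ over $\Fq$, pure of
weight~$1$, on which the Frobenius at $a\in\Fq^*$ has trace $-K(a)$ and
determinant~$q$; the analogous statement holds over every finite extension
of~$\Fq$. The local monodromy at $0$ is tame and unipotent, both slopes at
$\infty$ equal $1/2$, and the geometric monodromy group is $\SL_2$.

\item (The Goursat--Kolchin--Ribet criterion;
see~\cite[Proposition~1.8.2]{KatzESDE}.) Suppose that $s$ lisse sheaves of rank
$2$ each have geometric monodromy group $\SL_2$, and that none of them is
geometrically isomorphic to the twist of another by a sheaf of rank~$1$. Then
their direct sum has geometric monodromy group~$\SL_2^s$.
\end{enumerate}

For $c\in\Fq^*$, let $\calK_c$ be the pullback of $\calK$ by multiplication
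by~$c$.

\begin{lemma}
\label{L:monodromy}
The sheaf $\bigoplus_{c\in\FF_r^*}\calK_c$ has geometric monodromy group
$\SL_2^{r-1}$.
\end{lemma}

\begin{proof}
By the criterion, it is enough to rule out a geometric isomorphism
$\calK_c\cong\calK\otimes\calL$ with $c\ne1$ and with $\calL$ lisse of
rank~$1$. Suppose there were one. Both $\calK$ and $\calK_c$ are unipotent at
$0$, so $\calL$ is unramified there. The slope of $\calL$ at $\infty$ is an
integer; if it were positive, both slopes of $\calK\otimes\calL$ would be at
least~$1$. So $\calL$ is lisse on the affine line and tame at $\infty$, and is
therefore geometrically trivial.

Since $\calK$ is geometrically irreducible, the Riemann hypothesis now shows
that $\abs{\sum_a K(a)K(ca)}$ is asymptotic to $q^2$ when $\Fq$ is replaced by
larger and larger extensions. But over every such field we have
\[
\sum_{a\ne0}K(a)K(ca)
=\sum_{u,v\ne0}\psi(u+v)\sum_{a\ne0}\psi\bigl(a(1/u+c/v)\bigr)
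=q\sum_{u\ne0}\psi((1-c)u)-1,
\]
which equals $-q-1$. This is a contradiction.
\end{proof}

\begin{notation}
Define polynomials $U_n$ by $U_0=1$, $U_1=x$, and $U_{n+1}=xU_n-U_{n-1}$, so
that $U_n(\Tr\gamma)$ is the trace of $\gamma\in\SL_2$ on the $n$-th symmetric
power of the standard representation. Take one variable $x_c$ for each
$c\in\FF_r^*$. For a tuple $\bn=(n_c)$ of non-negative integers, set
\[
U_\bn=\prod_c U_{n_c}(x_c)
\quad\text{and}\quad
d(\bn)=\prod_c(n_c+1).
\]
Every real polynomial $F$ in the $x_c$ can be written uniquely as
$\sum f_\bn U_\bn$, and we define
\[
I(F)=f_{\mathbf 0}
\quad\text{and}\quad
\norm F=\sum_\bn\abs{f_\bn}\,d(\bn).
\]
For $a\in\Fq^*$, we let $F[a]$ be the value of $F$ at the point with coordinates
$x_c=k(ca)$.
\end{notation}

The functional $I$ is integration against a product of Sato--Tate measures, and
the $U_\bn$ are orthonormal with respect to it. Also,
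$\norm{FG}\le\norm F\,\norm G$, because a tensor product of irreducible
representations is a sum of irreducibles whose dimensions add up to the product
of the two dimensions.

\begin{proposition}
\label{P:equi}
For every real polynomial $F$ in the $x_c$ we have
\[
\Bigl\lvert\,\sum_{a\in\Fq^*}F[a]-(q-1)I(F)\Bigr\rvert
\le\tfrac12\sqrt q\,\norm F .
\]
\end{proposition}

\begin{proof}
By linearity we may assume that $F=U_\bn$ with $\bn\ne\mathbf 0$. Let
\[
\calF=\bigotimes_c\Sym^{n_c}\bigl(\calK_c(1/2)\bigr).
\]
This sheaf has rank $d(\bn)$ and weight $0$, and its trace at $a$ is
$\pm U_\bn[a]$, with a sign that does not depend on~$a$. By
Lemma~\ref{L:monodromy} it is geometrically irreducible and nontrivial, so its
only possibly nonzero compactly supported cohomology group is~$H^1_c$. It is
tame at $0$ and its slopes at $\infty$ are at most $1/2$, so the
Grothendieck--Ogg--Shafarevich formula gives $\dim H^1_c\le d(\bn)/2$. By
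Deligne's theorem~\cite[Th\'eor\`eme~3.3.1]{Deligne}, the eigenvalues of
Frobenius on $H^1_c$ have absolute value at most~$\sqrt q$. The trace formula
completes the proof.
\end{proof}

\section{Curves of genus $(r-1)^2$ with small defect}
\label{S:large}

We will average the point counts of the curves $X_a$ against a non-negative
weight that favors the $a$ for which every $k(ca)$ is close to~$2$. The
following lemma provides the weight.

\begin{lemma}
\label{L:weight}
For every integer $M\ge1$ there is a real polynomial $P$ in one variable $x$
such that
\[
I(P^2)=1,\qquad
I(xP^2)=2\cos\frac{\pi}{M+1},\qquad\text{and}\qquad
\norm P\le M^{3/2}.
\]
\end{lemma}

\begin{proof}
For $-1\le n\le M$ let $\alpha_n$ be proportional to $\sin((n+1)\pi/(M+1))$,
scaled so that $\sum\alpha_n^2=1$. Note that $\alpha_{-1}=\alpha_M=0$. Set
$P=\sum_{n=0}^{M-1}\alpha_nU_n$. Orthonormality gives $I(P^2)=1$, and the
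recurrence for the $U_n$ gives
\[
I(xP^2)=\sum_{n=0}^{M-1}\alpha_n(\alpha_{n-1}+\alpha_{n+1})
=2\cos\frac{\pi}{M+1}.
\]
Finally, the Cauchy--Schwarz inequality shows that
$\norm P^2\le\sum_{n=1}^{M}n^2\le M^3$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{T:large}}]
Let $s=r-1$, so that $g=s^2$. If $q<16$ then $25q^{-1/(3s+2)}>4$, and the
claimed inequality follows from Weil's lower bound applied to~$X_1$. So assume
that $q\ge16$, and set
\[
M=\bigl\lfloor(\sqrt q/4)^{1/(3s+2)}\bigr\rfloor\ge1
\quad\text{and}\quad
\lambda=2\cos\frac{\pi}{M+1}-\frac1{M^2}.
\]
Let $P$ be the polynomial from Lemma~\ref{L:weight}, and let
\[
F=\Bigl(\,\sum_{c\in\FF_r^*}(x_c-\lambda)\Bigr)\prod_{c\in\FF_r^*}P(x_c)^2 .
\]
Then $I(F)=s/M^2$. Since $\norm{x_c}=2$ and $\abs\lambda\le2$, we also have
$\norm F\le4sM^{3s}$. Proposition~\ref{P:equi} shows that
\[
\sum_{a\in\Fq^*}F[a]
\ge\frac{s}{M^2}\bigl(q-1-2\sqrt q\,M^{3s+2}\bigr)
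\ge\frac{s}{M^2}\Bigl(\frac q2-1\Bigr)>0 .
\]
Therefore $F[a]>0$ for some $a$. The product in the definition of $F$ is
non-negative, so for this $a$ we have $\sum_c k(ca)>s\lambda$. By
Proposition~\ref{P:count},
\[
\#X_a(\Fq)>q+1+\lambda g\sqrt q .
\]
It remains to note that
\[
2-\lambda\le\frac{\pi^2+4}{(M+1)^2}
<14\Bigl(\frac{16}{q}\Bigr)^{1/(3s+2)}
<25\,q^{-1/(3s+2)},
\]
where the last step uses $3s+2\ge5$.
\end{proof}

\begin{remark}
Replacing each $x_c$ with $-x_c$ changes neither $I(F)$ nor $\norm F$. So some
member of the family comes equally close to the lower Weil bound
$q+1-2g\sqrt q$.
\end{remark}

\section{Curves of genus $4$ and $10$ with defect $0$}
\label{S:prime}

Let $C_4$ and $C_{10}$ be the smooth projective models of
\[
x^6+y^3=1\qquad\text{and}\qquad x^6+y^6=1,
\]
respectively. In characteristic greater than $3$ these curves have genus $4$
and genus~$10$. Let $\omega$ be a primitive complex cube root of unity. The
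following evaluation is a classical computation with Jacobi sums; we include it
because we need the exact signs.

\begin{proposition}
\label{P:Jacobi}
Suppose $\varpi\in\ZZ[\omega]$ is congruent to $-1$ modulo $12$ and has prime
norm~$p$. Then for $g=4$ and for $g=10$ we have
\[
\#C_g(\FF_p)=p+1+g(\varpi+\overline\varpi).
\]
\end{proposition}

\begin{proof}
Note that $p\equiv1\bmod12$. Let $\rho$ be the cubic residue character
modulo~$\varpi$. Because $\varpi\equiv-1\bmod3$, the Jacobi sum $J(\rho,\rho)$
equals~$\varpi$; because in addition $\varpi\equiv1\bmod2$, we have $\rho(2)=1$
(see~\cite[\S\S9.4, 9.6]{IrelandRosen}). Let $\chi$ be the character of order
$6$ with $\chi^2=\rho$, and for $i\not\equiv0\bmod6$ let $G_i$ be the Gauss sum
of~$\chi^i$. Since $\chi(-1)=1$, we have $G_iG_{-i}=p$, and
\[
J(\chi^i,\chi^j)=G_iG_jG_l/p
\]
whenever $i$, $j$, and $l$ are nonzero residues modulo $6$ whose sum is zero.

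Up to order and negation, the only such triples are $(2,2,2)$, $(1,2,3)$, and
$(1,1,4)$. The duplication formula for Gauss sums says that
$G_1G_4=\rho(2)^{-1}G_2G_3=G_2G_3$. It follows that $G_1=G_2^2G_3/p$, and so
\[
G_1^2G_4=G_1G_2G_3=G_2^3G_3^2/p=G_2^3=p\varpi .
\]
Thus each of these Jacobi sums is $\varpi$ or $\overline\varpi$, and negating
$(i,j)$ interchanges the two values.

Now let $n$ be $3$ or $6$. The affine curve $x^6+y^n=1$ has
\[
p-(n-1)+\sum J(\chi^i,\chi^j)
\]
points, where the sum is over the pairs with $i$, $j$, and $i+j$ nonzero modulo
$6$ and with $nj\equiv0\bmod6$. There are $4(n-1)=2g$ such pairs, and the set of
them is stable under negation. The smooth model has $n$ further rational points
at infinity, because $-1$ is an $n$-th power in~$\FF_p$. The formula follows.
\end{proof}

To make $\varpi+\overline\varpi$ as large as possible, we need primes in a very
narrow sector. We use a theorem of Maknys~\cite{Maknys}, with the corrected
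exponent recorded by James and Pollack~\cite{JamesPollack}. Here is the special
case that we require.

\begin{theorem}[Maknys]
\label{T:Maknys}
Fix $\nu\in\ZZ[\omega]$ coprime to $12$. As $x\to\infty$, and for
$x^{-0.265}<\theta\le2\pi$, the number of $\varpi\equiv\nu\bmod12$ that have
prime norm in $(x,2x]$ and argument in $(0,\theta)$ is asymptotic to a positive
constant times $\theta x/\log x$.
\end{theorem}

\begin{proof}[Proof of Theorem~\textup{\ref{T:prime}}]
Apply Theorem~\ref{T:Maknys} with $\nu=-1$, with $x/2$ in place of $x$, and with
$\theta=x^{-1/4}$. We obtain $\gg x^{3/4}/\log x$ elements
$\varpi\equiv-1\bmod12$ with prime norm $p\le x$ and with argument
$\varphi\in(0,x^{-1/4})$. A prime is the norm of at most $12$ elements of
$\ZZ[\omega]$, so these account for $\gg x^{3/4}/\log x$ distinct primes. For
each of them,
\[
0\le2\sqrt p-(\varpi+\overline\varpi)
=2\sqrt p\,(1-\cos\varphi)\le\sqrt p\,\varphi^2<1 .
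\]
Since $\varpi+\overline\varpi$ is an integer, it equals $\lfloor2\sqrt p\rfloor$.
By Proposition~\ref{P:Jacobi}, both $C_4$ and $C_{10}$ have defect $0$
over~$\FF_p$.
\end{proof}

\begin{remark}
For an example, take $\varpi=131+12\omega=125+6\sqrt{-3}$. Its norm is the prime
$p=15733$, and its trace is $250=\lfloor2\sqrt p\rfloor$. Therefore
$N_p(4)=16734$ and $N_p(10)=18234$.
\end{remark}

\end{document}
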